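\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand*{\C}{\mathbb C}
\newcommand*{\R}{\mathbb R}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\K}{\mathrm K}
\newcommand*{\KK}{\mathrm{KK}}
\newcommand*{\RKK}{\mathrm{RKK}}
\newcommand*{\KX}{\mathrm{KX}}
\newcommand*{\CI}{\langle\mathcal{CI}\rangle}
\newcommand*{\EG}{\underline{E}G}
\newcommand*{\Proj}{\mathsf P}
\newcommand*{\Dirac}{\mathsf D}
\newcommand*{\vv}{\bar{\mathfrak c}}
\newcommand*{\bv}{\mathfrak c}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Dual Dirac morphisms from finite-dimensional Bott periodicity}
\author{Claude}
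\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of a theorem of Emerson and Meyer: a countable
  group that embeds uniformly in a Hilbert space has a dual Dirac
  morphism, and its coarse co-assembly map is invertible.  The proof
  needs neither groupoids nor a Dirac operator in infinite dimensions.
  We write down a Bott element with values in a proper algebra and
  invert it over each finite subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Emerson and Meyer prove in~\cite{EM} that a countable discrete
group~$G$ with a uniform embedding in a Hilbert space has a dual Dirac
morphism.  They conclude that the coarse co-assembly map
$$
\mu^*_{G,D}\colon \tilde\K_{*+1}\bigl(\bv(G,D)\bigr)\to\KX^*(G,D)
$$
is an isomorphism for every $C^*$-algebra~$D$.  The first assertion is
also due to Tu (\cite{Tu2}).  The proofs known to us, including the
recent one in~\cite{NP}, pass through Tu's extension of the
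Higson--Kasparov theorem to groupoids (\cite{HK,Tu1}).  The hard part
of that theorem is the analysis of a Dirac element for an
infinite-dimensional Hilbert space, and its realisation in equivariant
$\KK$-theory.  The purpose of this article is to show that this
analysis can be left out.  We
\begin{enumerate}[(1)]
\item construct from the embedding a proper $G$-$C^*$-algebra~$A$ and
  a class $\beta\in\KK^G_1(\C,A)$;
\item deduce from ordinary Bott periodicity that~$\beta$ is invertible
  over every finite subgroup of~$G$;
\item derive both assertions of the theorem formally from (1) and~(2).
\end{enumerate}

There are two reasons why this is short.  First, Meyer and Nest
provide an abstract Dirac morphism for every group (\cite{MN}).  Its
product with~$\beta$ is automatically invertible, so that we never
have to compute a Kasparov product over the infinite group~$G$.
Secondly, we work with a convex set of inner products on one fixed
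vector space.  This replaces the usual groupoid and its field of
Hilbert spaces, and it makes~$A$ an inductive limit of algebras of
matrix-valued functions.

Apart from classical facts, we use the general theory of~\cite{MN} and,
for the statement about~$\mu^*$ only, the description of this map in
$\KK$-theory from~\cite{EM2}.  Both are valid for all groups and have
nothing to do with Hilbert space embeddings.

Several of our ingredients are borrowed.  The algebra~$A$ is a
parametrised form of the algebra of Higson, Kasparov and Trout, who
also compute with it by finite-dimensional approximation
(\cite{HKT,HK,Tu1}).  Defining it by generators follows Gong, Wu and
Yu (\cite{GWY}).  The use of a convex parameter space goes back to
Higson (\cite{Hig}, see also~\cite{STY}).  Bott elements without Dirac
elements are used in \cite{KY,GWY,TY} to prove injectivity results for
assembly maps, and~\cite{TY} also avoids continuous fields.  The
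principle behind Lemma~\ref{lem:criterion} appears in the work of
Nishikawa and Petrosyan (\cite{NP}).  They apply it to the unit map of
a commutative algebra and need Tu's theorem to check its hypothesis.
We apply it directly to the Bott element.

The last section is independent of the others.  It gives a short proof
of the vanishing theorem behind the other isomorphism result
of~\cite{EM}, which concerns scalable spaces.  We do not recover the
stronger conclusion $\gamma=1$ of \cite{HK,Tu1}, which is not needed
here, and we do not treat embeddable metric spaces other than groups.

\section{Dirac and dual Dirac morphisms}

We first fix terminology and state the theorem.  Then we reduce its
first assertion to a statement about finite subgroups.

Let~$G$ be a countable discrete group.  A map $f\colon G\to\mathcal H$
into a Hilbert space is a \emph{uniform embedding} if the numbers
$$
\ell_-(s):=\inf_{g\in G}\norm{f(gs)-f(g)},\qquad
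\ell_+(s):=\sup_{g\in G}\norm{f(gs)-f(g)}
$$
are finite for all $s\in G$ and $\ell_-(s)\to\infty$ as~$s$ leaves
finite sets.  We may assume that~$\mathcal H$ is complex.

The objects of the category $\KK^G$ are the separable, trivially
graded $G$-$C^*$-algebras, and we write Kasparov products as
compositions.  An object~$A$ is \emph{proper} if there are a locally
compact proper $G$-space~$Z$ and an equivariant, non-degenerate
$*$-homomorphism from $C_0(Z)$ to the centre of its multiplier
algebra.  Let $\CI$ be the localising subcategory generated by the
algebras induced from finite subgroups.

\begin{defn}[\cite{MN}]
  A morphism in $\KK^G$ is a \emph{weak equivalence} if it becomes
  invertible in $\KK^H$ for each finite subgroup $H\subseteq G$.  A
  \emph{Dirac morphism} is a weak equivalence
  $\Dirac\in\KK^G(\Proj,\C)$ with $\Proj\in\CI$.  A \emph{dual Dirac
  morphism} is an element $\eta\in\KK^G(\C,\Proj)$ with
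  $\eta\circ\Dirac=1_\Proj$.
\end{defn}

\begin{thm}\label{thm:main}
  If a countable discrete group~$G$ admits a uniform embedding in a
  Hilbert space, then it has a dual Dirac morphism, and $\mu^*_{G,D}$
  is an isomorphism for every $C^*$-algebra~$D$.
\end{thm}

The map $\mu^*_{G,D}$ is recalled in Section~\ref{sec:coassembly}.
We need the following general facts.

\begin{thm}[{\cite[Sections 4 and~7]{MN}}]\label{thm:MN}
  Let~$G$ be any countable discrete group.
  \begin{enumerate}[(a)]
  \item A Dirac morphism $\Dirac\in\KK^G(\Proj,\C)$ exists.
  \item Proper algebras belong to $\CI$, and weak equivalences between
    objects of $\CI$ are invertible.
  \item For each object~$E$ there is an isomorphism
    $\RKK^G_*(\EG;\C,E)\cong\KK^G_*(\Proj,E)$ that turns the pull-back
    map $p^*\colon\KK^G_*(\C,E)\to\RKK^G_*(\EG;\C,E)$ into
    $\Dirac^*\colon x\mapsto x\circ\Dirac$.
  \end{enumerate}
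\end{thm}

\begin{lemma}\label{lem:criterion}
  Suppose that~$A$ is proper and that $\beta\in\KK^G_1(\C,A)$ is
  invertible over all finite subgroups.  Then~$G$ has a dual Dirac
  morphism, and~$\Proj$ is isomorphic in $\KK^G$ to a proper algebra.
\end{lemma}

\begin{proof}
  View~$\beta$ as a weak equivalence from~$\C$ to the proper algebra
  $C_0(\R)\otimes A$.  Then
  $\beta\circ\Dirac\colon\Proj\to C_0(\R)\otimes A$ is a weak
  equivalence in $\CI$ and hence invertible.  Take
  $\eta:=(\beta\circ\Dirac)^{-1}\circ\beta$.
\end{proof}

\section{The Bott element of a uniform embedding}

In this section we construct $A$ and~$\beta$ from a uniform
embedding~$f$.

Let $V$ and~$W$ consist of the elements of $\C[G]$ whose coefficients
add up to $1$ and to~$0$, respectively.  Thus~$V$ is an affine space
over~$W$ that contains~$G$, and~$G$ acts on both by left translation.
For a finite, non-empty set $F\subseteq G$, let $V_F$ and~$W_F$ be the
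subspaces of elements supported in~$F$.  Define an inner product
on~$W$ by the norm
$$
\abs{w}^2:=\Bigl\lVert\sum_{g}w(g)f(g)\Bigr\rVert^2+\sum_g\abs{w(g)}^2.
$$
Let~$Q$ be the closed convex hull of its $G$-orbit in the space of
sesquilinear forms on~$W$, with the topology of pointwise convergence.
The inequalities
\begin{equation}\label{eq:bounds}
  \abs{w}_q^2\ge\sum_g\abs{w(g)}^2,\qquad
  \ell_-(s)^2\le\abs{s-e}_q^2\le\ell_+(s)^2+2
\end{equation}
for $w\in W$, $s\in G$ hold on the orbit and hence for all $q\in Q$.
So each $q\in Q$ is an inner product.  Since the vectors $s-e$
span~$W$, the convex $G$-space~$Q$ is compact and metrisable.

Let~$\Lambda_q$ be the Hilbert space completion of the exterior
algebra $\Lambda W$ with respect to~$q$, and let~$\epsilon$ be its
parity operator.  For $w\in W$, let $c_q(w):=\lambda_w+\lambda_w^*$,
where $\lambda_w\xi=w\wedge\xi$.  This operator is self-adjoint and
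$\R$-linear in~$w$, anticommutes with~$\epsilon$, and has square
$\abs{w}_q^2$.  For $u\in V$, we define a family of self-adjoint
operators by
$$
B_u(q,t,v):=t\epsilon+c_q(v-u)\in\mathbb B(\Lambda_q),
\qquad (q,t,v)\in Q\times\R\times V.
$$
We have
\begin{equation}\label{eq:B}
  B_u^2=t^2+\abs{v-u}_q^2,\qquad B_u-B_{u'}=c_q(u'-u).
\end{equation}
The bounded families of operators on the spaces~$\Lambda_q$, indexed
by $Q\times\R\times V$, form a $C^*$-algebra.  The group~$G$ acts on
such families through its actions on $Q$ and~$V$ and the unitaries
$\Lambda g\colon\Lambda_q\to\Lambda_{gq}$.  Clearly, $g(B_u)=B_{gu}$.

\begin{defn}
  Let~$A_F$ be the $C^*$-algebra generated by the bounded families
  $\phi(q)\chi(B_u)$ with $\phi\in C(Q)$, $\chi\in C_0(\R)$ and
  $u\in V_F$.  Let~$M_F$ be the larger $C^*$-algebra obtained by
  allowing $\chi\in C_b(\R)$.  Let~$A$ be the closure of the directed
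  union of the algebras~$A_F$.
\end{defn}

Since $g(A_F)=A_{gF}$, the group~$G$ acts on~$A$.  To compute~$A_F$,
let $Y_F:=Q\times\R\times V_F$.  At points of~$Y_F$, the operators
$B_u$ with $u\in V_F$ preserve the finite-dimensional subspace
$\Lambda W_F\subseteq\Lambda_q$.  Hence restriction is a
$*$-homomorphism
$$
\rho\colon M_F\to C_b\bigl(Y_F,\End(\Lambda W_F)\bigr).
$$
On the right, adjoints and norms at $(q,t,v)$ are taken with respect
to~$q$.

\begin{lemma}\label{lem:finite}
  The map~$\rho$ is injective and maps~$A_F$ onto
  $C_0\bigl(Y_F,\End(\Lambda W_F)\bigr)$.
\end{lemma}

\begin{proof}
  Fix $(q,t,v)\in Q\times\R\times V$.  Write $v=v'+v''$ with
  $v'\in V_F$ and with $v''\in W$ orthogonal to~$W_F$ for~$q$.  We have
  $\Lambda_q=\Lambda W_F\otimes\Lambda'$, where~$\Lambda'$ is the
  completion of $\Lambda(W_F^\perp)$.  For $u\in V_F$, this gives
  $$
  B_u(q,t,v)=c_q(v'-u)\otimes1+\epsilon\otimes R,
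  \qquad R:=t\epsilon+c_q(v'').
  $$
  The self-adjoint operator~$R$ is independent of~$u$, and its square
  is a scalar~$r^2$.  Splitting~$\Lambda'$ into eigenspaces of~$R$
  shows that evaluation of~$M_F$ at $(q,t,v)$ is a direct sum of copies
  of the evaluations of~$\rho$ at $(q,\pm r,v')$.  Thus~$\rho$ is
  injective.

  By \eqref{eq:bounds} and~\eqref{eq:B}, the scalar function $B_u^2$ is
  proper on~$Y_F$.  So $\rho(A_F)$ consists of functions vanishing at
  infinity, and no point evaluation is zero on it.  Kaplansky's
  Stone--Weierstrass theorem says that a $C^*$-subalgebra of a liminal
  $C^*$-algebra is the whole algebra if the irreducible representations
  remain irreducible and pairwise inequivalent on it
  (\cite[\S11.1]{Dix}).  So let $U\neq0$ intertwine the evaluations of
  $\rho(A_F)$ at $y=(q,t,v)$ and $y'=(q',t',v')$.  We must show
  that~$U$ is a scalar and that $y=y'$.

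  Taking $\chi=1$ on a large interval yields $\phi(q)=\phi(q')$ for
  all~$\phi$, so that $q=q'$.  Taking $\chi(x)=x$ on a large interval
  yields $UB_u(y)=B_u(y')U$ for all $u\in V_F$.  By~\eqref{eq:B},
  $U$~commutes with $c_q(W_F)$.  These operators act irreducibly on
  $\Lambda W_F$, so~$U$ is a scalar.  Hence
  $(t-t')\epsilon+c_q(v-v')=0$, and squaring gives $y=y'$.
\end{proof}

In particular, $A_F$ is an ideal in~$M_F$, and $A_F$ and~$A$ are
separable and nuclear.

\begin{lemma}\label{lem:proper}
  The $G$-$C^*$-algebra~$A$ is proper.
\end{lemma}

\begin{proof}
  The elements $z_g:=(1+B_g^2)^{-1}\in A$ are scalar-valued, hence
  central, and $g(z_e)=z_g$.  They generate a central, $G$-invariant
  subalgebra $C_0(Z)$.  By Lemma~\ref{lem:finite}, $(z_e^{1/n})$ is an
  approximate unit for~$A_F$ whenever $e\in F$, and therefore for~$A$.
  Thus $C_0(Z)A$ is dense in~$A$, and $z_e>0$ everywhere on~$Z$.  Since
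  $$
  \abs{v-e}_q^2+\abs{v-g}_q^2\ge\abs{g-e}_q^2/2\ge\ell_-(g)^2/2,
  $$
  we get $\norm{z_ez_g}\le(1+\ell_-(g)^2/2)^{-1}$, which tends to~$0$
  for $g\to\infty$.  If $K\subseteq Z$ is compact, then
  $z_e\ge\delta$ on~$K$ for some $\delta>0$, and
  $K\cap gK\neq\emptyset$ forces $\norm{z_ez_g}\ge\delta^2$.  This
  happens for only finitely many~$g$.
\end{proof}

Now let $T_u:=B_u(1+B_u^2)^{-1/2}$.  For $u\in V_F$, this is a
self-adjoint element of~$M_F$ with $1-T_u^2\in A_F$.  As~$F$ may be
enlarged, $T_u$ is a multiplier of~$A$.  For $u,u'\in V_F$,
equation~\eqref{eq:B} and the triangle inequality give the pointwise
estimate
$$
\norm{T_u-T_{u'}}\le2\abs{u-u'}_q\,(1+B_u^2)^{-1/2}.
$$
The right hand side vanishes at infinity on~$Y_F$, so that
Lemma~\ref{lem:finite} yields
\begin{equation}\label{eq:compact}
  T_u-T_{u'}\in A_F.
\end{equation}
In particular, $g(T_e)-T_e=T_g-T_e\in A$ for all $g\in G$.  Hence the
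Hilbert module~$A$ with the operator~$T_e$ is an odd equivariant
Kasparov cycle.  Its class is our \emph{Bott element}
$\beta\in\KK^G_1(\C,A)$.

\section{Restriction to finite subgroups}

To invert~$\beta$ over a finite group~$H$, we use two classical
results.

The first is equivariant Bott periodicity (\cite[\S5]{Kas}).
Let~$W_0$ be a finite-dimensional unitary representation of~$H$.
Equip the Hilbert module $C_0(\R\times W_0,\Lambda W_0)$ with the
bounded transform of $t\epsilon+c(w)$.  The resulting class in
$\KK^H_1(\C,C_0(\R\times W_0))$ is the exterior product of the Bott
classes of $\R$ and~$W_0$, and it is invertible.

The second is the Milnor sequence (see \cite[Section~2]{MN}).  If a
separable, nuclear $H$-$C^*$-algebra~$A$ is the closure of an
increasing sequence of invariant subalgebras~$A_n$, then
\begin{equation}\label{eq:Milnor}
  0\to\varprojlim\nolimits^1\KK^H_{*+1}(A_n,E)\to\KK^H_*(A,E)
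  \to\varprojlim\KK^H_*(A_n,E)\to0
\end{equation}
is exact for all~$E$.  This requires an equivariant, completely
positive, contractive section of the mapping telescope extension.  One
obtains it by averaging a Choi--Effros lifting over~$H$.

\begin{prop}\label{pro:weak}
  The class~$\beta$ is invertible over every finite subgroup
  $H\subseteq G$.
\end{prop}

\begin{proof}
  Let $F\subseteq G$ be finite with $HF=F$ and $e\in F$.
  By~\eqref{eq:compact}, $(A_F,T_e)$ defines a class
  $\beta_F\in\KK^H_1(\C,A_F)$.  We first show that~$\beta_F$ is
  invertible.

  Averaging over~$H$ produces fixed points $q_0\in Q$ and $u\in V_F$.
  For $q\in Q$, let~$S_q$ be the unique positive operator on
  $(W_F,q_0)$ with $\abs{w}_q=\abs{S_qw}_{q_0}$ for all $w\in W_F$.  It
  depends continuously on~$q$ and satisfies $S_{q_0}=1$ and
  $S_{hq}=hS_qh^{-1}$ for $h\in H$.  Lemma~\ref{lem:finite} and
  conjugation by $\Lambda S_q$ therefore give an $H$-equivariant
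  isomorphism
  $$
  A_F\cong C(Q)\otimes C_0\bigl(\R\times V_F,\End(\Lambda W_F)\bigr),
  $$
  where~$W_F$ now carries the fixed inner product~$q_0$.  The linear
  contraction of~$Q$ to~$q_0$ is $H$-equivariant.  Hence evaluation
  at~$q_0$ is an $H$-equivariant homotopy equivalence from~$A_F$ to the
  second tensor factor.  By~\eqref{eq:compact}, we may
  represent~$\beta_F$ by~$T_u$ instead of~$T_e$.  In the coordinate
  $w=v-u$, evaluation at~$q_0$ turns~$T_u$ into the bounded transform
  of $t\epsilon+c_{q_0}(w)$.  Up to Morita equivalence, this is the
  Bott class of $\R\times W_F$.  Thus~$\beta_F$ is invertible.

  Now exhaust~$G$ by such sets $F_1\subseteq F_2\subseteq\dotsb$.  The
  inclusions $A_{F_n}\subseteq A_{F_{n+1}}\subseteq A$ are
  non-degenerate because $(z_e^{1/k})_k$ is a common approximate unit.
  So they map $\beta_{F_n}$ to $\beta_{F_{n+1}}$ and to the restriction
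  of~$\beta$.  It follows that each $A_{F_n}\to A_{F_{n+1}}$ is a
  $\KK^H$-equivalence.  By~\eqref{eq:Milnor}, the map
  $\KK^H_*(A,E)\to\KK^H_*(A_{F_1},E)$ is bijective for all~$E$.  Hence
  $A_{F_1}\to A$ is a $\KK^H$-equivalence by the Yoneda Lemma, and the
  restriction of~$\beta$ is invertible.
\end{proof}

Lemma~\ref{lem:proper} and Proposition~\ref{pro:weak} are the
hypotheses of Lemma~\ref{lem:criterion}.  So~$G$ has a dual Dirac
morphism~$\eta$, and the first assertion of Theorem~\ref{thm:main} is
proved.

\section{The coarse co-assembly map}\label{sec:coassembly}

We recall the definitions from~\cite{EM}, where the co-assembly map is
defined for unbounded spaces; so~$G$ is infinite here.  For a proper
metric space~$X$, let $\vv(X,D)$ consist of the bounded continuous
functions $X\to D\otimes\Comp$ with \emph{vanishing variation}: for
each $R>0$, their oscillation on the $R$-ball around~$x$ tends to~$0$
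for $x\to\infty$.  Let $\bv(X,D):=\vv(X,D)/C_0(X,D\otimes\Comp)$.  We
write~$\tilde\K_*$ for $\K$-theory modulo the classes of constant
functions.  Let~$P_n$ be the Rips complexes of~$G$ for a proper, left
invariant metric.  Then $\KX^*(G,D)$ is the $\K$-theory of the
$\sigma$-$C^*$-algebra $\varprojlim C_0(P_n,D)$, and $\mu^*_{G,D}$ is
induced by the boundary map of the extension
$$
0\to\varprojlim C_0(P_n,D\otimes\Comp)\to\varprojlim\vv(P_n,D)
\to\bv(G,D)\to0.
$$

\begin{thm}[\cite{EM2}]\label{thm:dictionary}
  For any countable infinite group~$G$ and separable~$D$, there are
  isomorphisms of sources and targets that identify $\mu^*_{G,D}$ with
  $$
  p^*\colon\KK^G_*\bigl(\C,C_0(G,D)\bigr)\to
  \RKK^G_*\bigl(\EG;\C,C_0(G,D)\bigr).
  $$
\end{thm}

This is a translation of definitions.  A cycle on the left is a family
of operators indexed by~$G$, and its invariance modulo compact
operators is the vanishing variation condition.  The map~$p^*$
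corresponds to extending the family affinely over the Rips complexes.

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
  Let~$D$ be separable and put $E:=C_0(G,D)$.  By Theorems
  \ref{thm:dictionary} and~\ref{thm:MN}(c), we have to invert
  $\Dirac^*\colon\KK^G_*(\C,E)\to\KK^G_*(\Proj,E)$.  We claim
  that~$\eta^*$ is its inverse.  Clearly,
  $\Dirac^*\eta^*=(\eta\circ\Dirac)^*=1$.

  The algebra~$E$ is proper, and $E\otimes\Proj$ is isomorphic to a
  proper algebra by Lemma~\ref{lem:criterion}.  So the weak equivalence
  $1_E\otimes\Dirac$ is invertible, and its left inverse
  $1_E\otimes\eta$ is a right inverse as well.  That is,
  $1_E\otimes\gamma=1_E$ for $\gamma:=\Dirac\circ\eta$.  Since the
  exterior product is commutative, we get
  $$
  \eta^*\Dirac^*(x)=x\circ\gamma=(1_E\otimes\gamma)\circ x=x
  \qquad\text{for all $x\in\KK^G_*(\C,E)$.}
  $$

  For general~$D$, the algebras $\bv(G,D)$ and $C_0(P_n,D)$ are the
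  directed unions of the corresponding algebras for the separable
  subalgebras $D_0\subseteq D$.  Any countable family of such
  subalgebras lies in a single one.  Hence the inductive limit
  over~$D_0$ commutes with $\varprojlim$ and $\varprojlim^1$ in the
  Milnor sequence for $\KX^*$ (\cite{Phi}).  Thus $\mu^*_{G,D}$ is the
  inductive limit of the isomorphisms $\mu^*_{G,D_0}$.
\end{proof}

\section{Scalable spaces}

A proper metric space~$X$ is \emph{scalable} if there is a continuous
map $X\times[0,1]\to X$, $(x,t)\mapsto r_t(x)$, with the following
properties: $r_1$ is the identity; the map is proper on
$X\times[\tau,1]$ for each $\tau>0$; and the Lipschitz constants~$L_t$
of~$r_t$ are bounded and tend to~$0$ for $t\to0$.  Then~$r_0$ is
constant.

The next theorem is proved in~\cite{EM} by means of a coarse version
of Kasparov's Technical Theorem.  We use a swindle over dyadic
intervals instead.  Such subdivision arguments are known from homotopy
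invariance theorems for stable functors (see~\cite{CMR}), and other
swindles for the stable Higson corona appear in~\cite{Wil}.

\begin{thm}[\cite{EM}]
  If~$X$ is scalable, then $\tilde\K_*\bigl(\vv(X,D)\bigr)=0$ for
  all~$D$.
\end{thm}

\begin{proof}
  Represent a class in $\K_1$ by a unitary $u\in1+\vv(X,D)$, absorbing
  matrices into~$\Comp$.  Let $u_t:=u\circ r_t$.  These functions have
  vanishing variation uniformly in~$t$.  To see this, fix $R$ and
  $\varepsilon>0$.  As~$u$ is uniformly continuous and $L_t\to0$, there
  is $\tau>0$ such that~$u_t$ oscillates by less than~$\varepsilon$ on
  all $R$-balls for $t\le\tau$.  For $t\ge\tau$, use that
  $r_t(x)\to\infty$ uniformly in~$t$ for $x\to\infty$ and that~$L_t$ is
  bounded.

  Let~$\mathcal J$ be the set of dyadic subintervals of $[0,1]$.  For
  $J=[s,t]\in\mathcal J$, put $a_J:=u_s^*u_t$.  If $J^-$ and~$J^+$ are
  the left and right halves of~$J$, then $a_J=a_{J^-}a_{J^+}$.  The
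  functions~$a_J$ have vanishing variation uniformly in~$J$, and they
  converge to~$1$ locally uniformly on~$X$ as the length of~$J$ goes
  to~$0$.  Hence the direct sums below are unitaries in
  $1+\vv\bigl(X,D\otimes\Comp(\ell^2\mathcal J)\bigr)$, where we fill
  unused diagonal entries with~$1$.  Re-indexing along an injection is
  conjugation by an isometric multiplier and does not change their
  $\K$-theory classes.  Every interval except $[0,1]$ is a half of
  exactly one dyadic interval, so that
  $$
  \Bigl[\bigoplus_Ja_J\Bigr]
  =\Bigl[\bigoplus_Ja_{J^-}\Bigr]+\Bigl[\bigoplus_Ja_{J^+}\Bigr]
  =\Bigl[\bigoplus_{J\neq[0,1]}a_J\Bigr].
  $$
  Thus $[a_{[0,1]}]=0$.  This holds already over $\vv(X,D)$, because
  the corner embedding becomes conjugation by an isometry once we
  identify $\Comp(\ell^2\mathcal J)\otimes\Comp$ with~$\Comp$.  So
  $[u]=[u_0]$ is the class of a constant function.

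  For~$\K_0$, use Bott periodicity and apply the same argument to a
  loop $u(\lambda)$ of unitaries based at~$1$.  The direct sums are
  again continuous loops because
  $\norm{a_J(\lambda)-a_J(\lambda')}\le2\norm{u(\lambda)-u(\lambda')}$.
\end{proof}

For unbounded~$X$, the theorem says that the boundary map
$\tilde\K_{*+1}(\bv(X,D))\to\K_*(C_0(X,D))$ is invertible.  This is
the form that the co-assembly map takes when~$X$ is uniformly
contractible and has bounded geometry (see~\cite{EM}).

\end{document}
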